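\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\BAL}{\emph{\textbf{BAL}}}

\begin{document}

\title{Near-Optimal Throughput with Small Buffers in Multi-Hop Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $N$-node wireless network with backlogged sources and node-exclusive interference, Xue and Ekici obtain a throughput $\epsilon$-close to the optimum with per-flow buffers of size $O(N/\epsilon)$. We give a periodic policy that meets the same throughput and minimum rate guarantees with buffers of size $O(\lambda^{3/2}/\sqrt{\epsilon})$ on every topology and $O(\lambda)$ on bipartite topologies, where $\lambda=\log\frac1\epsilon+\log\log N$. The guaranteed average end-to-end delay falls by at least the same factor. We also prove a converse for all policies. It shows that the bipartite buffer and delay bounds have optimal order when $N^{-O(1)}\le\epsilon\le1/\log N$. Under arbitrary interference, we show that the optimal dependence on $N$ is $\sqrt N$, up to a logarithmic factor. The exact order for non-bipartite node-exclusive networks remains open.
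\end{abstract}

\section{Introduction}
Back-pressure scheduling \cite{TE} supports the whole capacity region of a multi-hop wireless network, but it relies on long queues and so incurs long delays. A basic question in cross-layer design is how much queueing near-optimal throughput really requires. Xue and Ekici \cite{XE} studied it for $N$ nodes, backlogged sources, unit-capacity links and node-exclusive interference. Their main theorem approaches the best total throughput among rates $(r_c)$ that leave a margin $\epsilon$ for each flow. It uses per-flow buffers of size $q_M=O(N/\epsilon)$ and meets any average delay threshold above $Nq_M/r_c$.

We improve both factors of $N/\epsilon$ in the same model. On every topology, the dependence on $N$ becomes a power of $\log\log N$, and $1/\epsilon$ becomes $1/\sqrt\epsilon$ up to logarithms. On bipartite topologies, which include trees and square grids, the dependence on $1/\epsilon$ becomes logarithmic. Our policy fixes the admissions and routes of a short \emph{frame}. It then orders the transmissions of the frame so that arrivals and departures stay balanced at every relay.

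We complement this with $(1)$ a logarithmic lower bound on backlog and average delay, which holds for every policy although the network has no randomness and no route is longer than two hops; and $(2)$ nearly matching bounds for arbitrary interference models.

Section II reviews earlier work, and Section III sets up the model. Section IV contains the algorithm and the main theorem. Section V states the two further results, which are proved in the appendices. Section VI describes what remains open.

\section{Related Work}
Relay buffers of order $1/\epsilon$ were obtained in \cite{GLS,LMS}, and \cite{XE} bounds the source buffers as well. Tradeoffs that are polylogarithmic in $1/\epsilon$ are known for stochastic network optimization \cite{Neely,LIFO,SN}, in some cases by giving up a small fraction of the packets. Yu and Neely \cite{YN} obtain a vanishing utility gap with bounded queues when link capacities are fixed. The constants in these last four results depend on the instance. Order-optimal per-flow delay is achieved in \cite{JS,HLW}, for a constant fraction of the capacity region. Jones and Modiano \cite{JM} design cyclic schedules that meet hard deadlines on fixed routes.

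Smooth frame schedules have also been studied for input-queued switches \cite{KKLS,Szy}. Szymanski's recursive decomposition \cite{Szy} is the closest precedent for our bipartite upper bound, and the splitting step we use there is the classical Euler partition \cite{Gabow}. We claim no novelty for that step.

Several other tools are borrowed. Routes are chosen by randomized rounding \cite{RT}. Cutting long alternating paths is an idea from the rounding of matchings \cite{AFK,CVZ}. We apply the Goldberg--Seymour theorem \cite{CJZ} and the solution of the Koml\'os conjecture by Guo, Fang and Lu, in the form given in \cite{KL}. Our converse rests on Schmidt's theorem on irregularities of distribution \cite{Schmidt}, in an averaged form whose proof follows Liardet's method; see \cite{TW}.

In contrast to the wireless results above, our bounds have absolute constants and hold arbitrarily near the boundary of the capacity region. To our knowledge, the bound for general topologies and the network that turns Schmidt's theorem into a lower bound on delay are new.

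\section{Network Model}
\subsection{Network Elements}
We use the model of \cite[Theorem 1]{XE}. Time is slotted. The network has $N\ge4$ nodes, a set $\mathcal L$ of directed links, and a finite set of flows. A link carries at most one packet per slot. The links active in a slot must form a \emph{matching}: no two share a node. The network is \emph{bipartite} if its underlying undirected graph is.

Flow $c$ has source $b(c)$ and destination $d(c)$. Its transport layer is always backlogged and can pass up to $\mu_M\ge1$ packets per slot to $b(c)$. Let $U_n^c(t)$ be the number of flow $c$ packets at node $n$ at the end of slot $t$. Queues start empty, and packets leave the network only at their destinations.

Let $S_c(t)$ be the number of flow $c$ packets delivered by slot $t$. A policy \emph{achieves} $(r_c)$ if $\liminf_t\mathbb E\{S_c(t)\}/t\ge r_c$ for every $c$. As in \cite{XE}, we measure the average end-to-end delay of flow $c$ through Little's Theorem, here as
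\[
\limsup_{t\to\infty}\frac{\sum_{\tau\le t}\sum_n\mathbb E\{U_n^c(\tau)\}}{\mathbb E\{S_c(t)\}}.
\]

\subsection{Network Constraints and Approaches}
The closed capacity region $\Lambda$ has the following standard description \cite{TE}. A vector $(r_c)$ lies in $\Lambda$ if each $r_c$ can be split into rates $f_p\ge0$ on simple directed paths $p$ from $b(c)$ to $d(c)$, so that the link loads $x_e=\sum_{p\ni e}f_p$ form a convex combination of matchings. In particular, $r_c\le1$.

Fix $0<\epsilon\le\frac12$. We call $(r_c)\ge0$ \emph{$\epsilon$-feasible} if $(r_c+\epsilon)\in\Lambda$. The benchmark $(r^*_{\epsilon,c})$ of \cite{XE} maximizes $\sum_cr_c$ over the $\epsilon$-feasible vectors that meet given minimum rates $r_c\ge a_c$. Put
\[
\lambda\triangleq\log_2\frac1\epsilon+\log_2\log_2N.
\]

Suppose that $k_c$ simple paths from $b(c)$ to $d(c)$ are chosen for each flow $c$, with repetitions allowed. A \emph{hop} is one link of one chosen path, labeled by its flow. A \emph{frame} of length $T$ assigns every hop to one of the slots $1,\dots,T$ so that each slot holds a matching.

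A \emph{relay queue} is a pair $(n,c)$ with $n\notin\{b(c),d(c)\}$. For a set $A$ of hops, $\partial A$ is the vector indexed by relay queues whose $(n,c)$ entry is the number of flow $c$ hops of $A$ entering $n$ minus the number leaving $n$. For a set $I$ of slots, $\partial I$ refers to the hops assigned to $I$. The \emph{imbalance} at time $t$ is
\[
E(t)\triangleq\partial\{1,\dots,t\}.
\]
Since the hops form complete paths, $E(0)=E(T)=0$. Our approach is to keep $E(t)$ small in between.

\section{Control Scheduling Algorithm for Multi-Hop Wireless Networks}
The algorithm \BAL{} takes an $\epsilon$-feasible vector $(r_c)$, builds a frame, and repeats it.

\subsection{Algorithm Description and Analysis}
Let $T=2^J$ be the least power of two exceeding $5760\,\epsilon^{-3}\ln N$. Let $\ell$ be the least power of two with $\ell\ge292J/\epsilon$. Then $J=O(\lambda)$ and $\ell=O(\lambda/\epsilon)$. Also $\ell\le T$, because $T/J\ge T^{2/3}\ge292/\epsilon$. For a power of two $B\le T$, a \emph{$B$-block} is a set of slots of the form $\{iB+1,\dots,(i+1)B\}$.

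\textbf{1) Rate Control and Routing}: Choose $k_c=\lceil T(r_c+\epsilon/2)\rceil$ paths for each flow, together with an initial frame of length $T$, by Lemma~\ref{lem:frame} below.

\textbf{2) Scheduling Policy}: Perform $J$ rounds, for $B=T,T/2,\dots,2$. Round $B$ redistributes the hops of each $B$-block between its two halves, by one of the following rules.

\emph{Bipartite rule.} At each node, group the incident hops of the block by flow and by direction (entering or leaving). Pair hops within each group as far as possible. Then pair the leftover hops at that node, leaving at most one. Send the two hops of every pair to different halves.

\emph{General rule.} Some hops will become permanently \emph{marked}, and the unmarked hops of each slot will always form a matching. Pair the $i$th slot of the first half of each $B$-block with the $i$th slot of the second half. The unmarked hops of two paired slots form node-disjoint alternating paths and cycles, which we call \emph{chains}.
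\begin{itemize}
\item[(i)] Divide each chain into runs of $\ell$ consecutive hops and a remainder of fewer than $\ell$ hops. Mark one hop in each run. The resulting chains have fewer than $3\ell$ hops.
\item[(ii)] For each resulting chain, either leave it alone or exchange its hops between the two slots.
\item[(iii)] Place each marked hop in one of the two slots of its pair.
\end{itemize}
After the last round, insert $146J$ new slots after each $\ell$-block and move the marked hops of that block into them. If $N\le\ell$, we mark nothing and insert no slots. The choices in (i)--(iii) are specified in Section IV.B.

\textbf{3) Admission and Forwarding}: Repeat the frame from slot $1$ on. Admit one packet of flow $c$ in the slot before each flow $c$ hop that leaves $b(c)$, using slot $0$ if needed. Each scheduled hop forwards a packet of its flow if one is waiting.

We first relate imbalance to backlog. Let $N_c<N$ be the number of nodes other than $d(c)$ on the chosen paths of flow $c$.

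\begin{proposition}\label{prop}
Suppose that a frame of length $T'$ has $\|E(t)\|_\infty\le D$ for all $t$, where $D\ge1$. Under step 3, every queue holds at most $2D$ packets and flow $c$ has throughput $k_c/T'$. If $k_c>0$, its average delay is at most $2DN_cT'/k_c$.
\end{proposition}
\begin{IEEEproof}
No flow $c$ hop enters $b(c)$, so the source queue holds at most one packet. Extend $E$ periodically, and consider a relay queue with $U_n^c(t)>0$. Let $s<t$ be the last time at which it was empty. A packet arrived in slot $s+1$, so no departure was scheduled in that slot. In slots $s+2,\dots,t$, every scheduled departure took place. Actual arrivals never exceed scheduled arrivals, and therefore
\[
U_n^c(t)\le E_{n,c}(t)-E_{n,c}(s)\le2D.
\]
Flow $c$ admits $k_c$ packets per frame and never has more than $2DN_c$ packets in the network. The throughput and delay claims follow.
\end{IEEEproof}

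The main result is the following.

\begin{theorem}\label{thm:main}
For every network and every $\epsilon$-feasible $(r_c)$, \BAL{} achieves $(r_c)$ and keeps $U_n^c(t)\le q_M$ for all $n,c,t$, where
\begin{equation}\label{eq:gen}
q_M=O\Big(\lambda\min\big\{\sqrt{\lambda/\epsilon},\sqrt N\big\}\Big).
\end{equation}
If the network is bipartite, this improves to
\begin{equation}\label{eq:bip}
q_M=O(\lambda).
\end{equation}
In both cases, each flow with $r_c>0$ has average end-to-end delay at most $N_cq_M/r_c$. The implied constants are absolute.
\end{theorem}

\emph{Remark 1 (Throughput and Delay)}: Take $r_c=r^*_{\epsilon,c}$. Then the minimum rates are met, and the total throughput is at least $\sum_cr^*_{\epsilon,c}$, without the further additive loss in \cite[Theorem 1]{XE}. Every delay threshold $\rho_c\ge N_cq_M/r^*_{\epsilon,c}$ is met as well. For example, at $\epsilon=1/N$ the buffer size falls from order $N^2$ to $O(\sqrt N\log N)$ in general, and to $O(\log N)$ on bipartite networks.

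\emph{Remark 2 (Fixed Routing)}: Suppose that each flow has one prescribed route, and that $\Lambda$ is defined with these routes. The last sentence of Lemma~\ref{lem:frame} then lets us drop $\ln N$ from the definition of $T$. Theorem~\ref{thm:main} holds with $\lambda=\log_2(1/\epsilon)$, so the buffer size is bounded independently of $N$.

\emph{Remark 3 (Implementation Issues)}: The algorithm of \cite{XE} reacts to queue lengths and does not need the target rates. \BAL{} computes its frame centrally in advance, after which nodes exchange no queue information. Our bounds concern orders of growth. We have not optimized the constants or the cost of computing the frame.

\subsection{Proof of Theorem 1}
We need four lemmas. The first is the solution of the Koml\'os conjecture, quoted from \cite[Theorem 1.2]{KL}.

\begin{lemma}\label{lem:komlos}
If $v_1,\dots,v_m\in\mathbb R^d$ satisfy $\|v_i\|_2\le\beta$, there are signs $\sigma_i\in\{-1,1\}$ with $\|\sum_i\sigma_iv_i\|_\infty\le36\beta$.
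\end{lemma}

The second uses the Goldberg--Seymour theorem \cite{CJZ}: the edges of a loopless multigraph of maximum degree $\Delta$ can be partitioned into $\max\{\Delta+1,\lceil\Gamma\rceil\}$ matchings. Here $\Gamma$ is the maximum of $2e(S)/(|S|-1)$ over node sets $S$ of odd size at least three, and $e(S)$ counts the edges inside $S$.

\begin{lemma}\label{lem:frame}
Let $(r_c)$ be $\epsilon$-feasible, and let $T>720\,\epsilon^{-3}\ln N$ be an integer. There is a frame of length $T$ with $k_c=\lceil Tr_c\rceil$. With fixed routing, $T\ge2/\epsilon$ suffices.
\end{lemma}
\begin{IEEEproof}
Let $(f_p)$ and $(x_e)$ realize the rates $\bar r_c=r_c+\epsilon\le1$. Since $T\ge2/\epsilon$,
\[
k_c\le T(r_c+\epsilon/2)\le(1-\epsilon/2)T\bar r_c.
\]
Draw the $k_c$ paths of each flow independently, choosing $p$ with probability $f_p/\bar r_c$. The expected number of hops on link $e$ is at most $(1-\epsilon/2)Tx_e$.

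View the hops as an undirected multigraph. Let $X$ be either the degree of a node, or $2e(S)/(|S|-1)$ for an odd set with $3\le|S|\le1+8/\epsilon$. Each such quantity is at most $1$ on a matching, so $\mathbb E\{X\}\le(1-\epsilon/2)T$. A simple path contributes at most $2$ to $X$, so $X$ has variance at most $2T$. Bernstein's inequality gives
\[
\Pr\{X>(1-\epsilon/4)T\}\le e^{-\epsilon^2T/80}.
\]
There are at most $N^{9/\epsilon}$ choices of $X$. Hence some outcome has $X\le(1-\epsilon/4)T$ for all of them. With fixed routing, each $X$ equals its mean and no union bound is needed.

For this outcome $\Delta+1\le T$. Every larger odd set satisfies
\[
\frac{2e(S)}{|S|-1}\le\frac{\Delta|S|}{|S|-1}\le\Big(1-\frac\epsilon4\Big)\Big(1+\frac\epsilon8\Big)T\le T.
\]
Thus $\Gamma\le T$, and the hops split into $T$ matchings.
\end{IEEEproof}

Step 1 of \BAL{} applies Lemma~\ref{lem:frame} to $(r_c+\epsilon/2)$, which is $\epsilon/2$-feasible. For a hop $e$, let $\iota(e)\in\{0,1\}^N$ indicate its two end nodes.

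\begin{lemma}\label{lem:mark}
Consider disjoint runs of $\ell$ hops each, where $\ell$ is a power of two. Suppose that each node meets at most $Z$ of these hops. One can select one hop per run so that each node meets at most $Z/\ell+72$ selected hops.
\end{lemma}
\begin{IEEEproof}
Pair the hops within each run, and apply Lemma~\ref{lem:komlos} to the vectors $\iota(e)-\iota(e')$ of the pairs, which have norm at most $2$. Keep $e$ if the sign is positive and $e'$ otherwise. A node that met $z$ hops now meets at most $z/2+36$. After $\log_2\ell$ repetitions, one hop per run remains, and the additive terms sum to at most $72$.
\end{IEEEproof}

\begin{lemma}\label{lem:half}
Assign the hops to $2^J$ slots, not necessarily as matchings. Suppose that the halves $I',I''$ of every block satisfy $\|\partial I'-\partial I''\|_\infty\le2h$. Then $\|E(t)\|_\infty\le Jh$ for all $t$.
\end{lemma}
\begin{IEEEproof}
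For the block $\{a+1,\dots,b\}$,
\[
E\Big(\frac{a+b}2\Big)=\frac{E(a)+E(b)}2+\frac{\partial I'-\partial I''}2.
\]
We start from $E(0)=E(2^J)=0$, and each of the $J$ levels raises the maximum norm by at most $h$.
\end{IEEEproof}

Once a block has been split, later rounds move no hop between its halves. It therefore suffices to check the hypothesis of Lemma~\ref{lem:half} in the round that splits the block.

\emph{Bipartite networks.} A hop is paired at most once at each end, so the pairing links the hops into paths and cycles. Along a cycle, the pairs are formed alternately on the two sides of the network. Every cycle is thus even, and the required split exists.

A node meeting at most $B$ hops of a $B$-block meets at most $B/2$ in each half. After $J$ rounds, each slot therefore holds a matching. Each group of hops is split with difference at most one, and each entry of $\partial$ involves two groups. So Lemma~\ref{lem:half} applies with $h=1$, and Proposition~\ref{prop} gives (\ref{eq:bip}) with $q_M=2J$.

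\emph{General networks with $N\le\ell$.} The chains of a pair of slots are node-disjoint, so any choice in step (ii) leaves a matching in each slot. Give each chain the vector $\partial A'-\partial A''$, where $A'$ and $A''$ are its hops in the first and second slot. Exchanging the chain negates this vector. For a chain of $g$ hops, the entries are at most $2$ in absolute value, and their absolute values sum to at most $2g$. Hence
\begin{equation}\label{eq:chain}
\|\partial A'-\partial A''\|_2\le2\sqrt g.
\end{equation}
Choose the exchanges in each block by Lemma~\ref{lem:komlos}. Since $g\le N$, Lemma~\ref{lem:half} applies with $h=36\sqrt N$. Proposition~\ref{prop} gives $q_M=72J\sqrt N$.

\emph{General networks with $N>\ell$.} In round $B$, put $Z=\max\{B,\ell\}$. In step (i), apply Lemma~\ref{lem:mark} jointly to all runs in each $Z$-block. Unmarked hops form matchings, so each node meets at most $Z/\ell+72$ newly marked hops in that block.

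In step (ii), choose the exchanges in each $B$-block by Lemma~\ref{lem:komlos}, using (\ref{eq:chain}) with $g<3\ell$. In step (iii), apply Lemma~\ref{lem:komlos} to the vectors $(\partial\{e\},\iota(e))$ of the marked hops in the $B$-block. These have norm at most $2$, and the sign of $e$ decides its half. Together the two steps give
\[
\|\partial I'-\partial I''\|_\infty\le72\sqrt{3\ell}+72.
\]
By Lemma~\ref{lem:half}, the imbalance after the last round is at most $36J(\sqrt{3\ell}+1)$.

Next we count marked hops. Let $m_B$ be the largest number of marked hops at one node in one $B$-block just before round $B$. Then $m_T=0$. Step (iii) also balances the vectors $\iota(e)$, so for $B\ge2\ell$,
\[
m_{B/2}\le\frac12\Big(m_B+\frac B\ell+72\Big)+36\le\frac{m_B}2+73\,\frac{B}{2\ell}.
\]
Thus $m_B\ell/B$ grows by at most $73$ per round until $B=\ell$. From then on no hop leaves its $\ell$-block, and each round adds at most $73$ marked hops at a node in that block. At the end, each node meets at most $73J$ marked hops per $\ell$-block.

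Greedy edge coloring fits these hops into the $146J$ inserted slots, so we obtain a valid frame. Each prefix of this frame differs from a prefix of the previous assignment only by marked hops of one $\ell$-block. Its imbalance is therefore at most
\[
D=36J(\sqrt{3\ell}+1)+73J=O(J\sqrt\ell).
\]
Its length is $T'=T(1+146J/\ell)\le T(1+\epsilon/2)$. Since $r_c\le1$,
\[
\frac{k_c}{T'}\ge\frac{r_c+\epsilon/2}{1+\epsilon/2}\ge r_c.
\]
Proposition~\ref{prop} now applies. The last two cases together give $q_M=O(J\sqrt{\min\{N,\ell\}})$, which is (\ref{eq:gen}). In all three cases the throughput of flow $c$ is at least $r_c$, so the delay bound also follows from Proposition~\ref{prop}.\hfill\IEEEQED

\section{Further Discussions}
\subsection{A Lower Bound for All Policies}
With backlogged sources and reliable links, one might expect a constant buffer size to suffice. The next theorem rules this out. It allows randomized policies, complete information and unbounded buffers.

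\begin{theorem}\label{thm:lower}
There are absolute constants $c_0,C_0>0$ such that the following holds whenever $M\triangleq\min\{N,1/\epsilon\}\ge C_0$. There is a bipartite $N$-node network, in which each flow has a unique route of at most two hops, and there is an $\epsilon$-feasible vector $(r_c)>0$, such that every policy achieving $(r_c)$ has a relay queue $(n,c)$ with
\[
\limsup_{t\to\infty}\frac1t\sum_{\tau\le t}\mathbb E\{U_n^c(\tau)\}\ge c_0\log M.
\]
The average delay of that flow is at least $c_0(\log M)/(2r_c)$.
\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\emph{Remark 4 (Optimality)}: With $a_c=r_c$, Theorem~\ref{thm:lower} applies to any algorithm that meets the minimum rates. For fixed $A\ge1$ and $N^{-A}\le\epsilon\le1/\log N$, the worst-case buffer requirement of bipartite networks is therefore $\Theta(\log\frac1\epsilon)$. In this range the delay bound of Theorem~\ref{thm:main} is also tight for two-hop flows. With fixed routing, the worst case over bipartite networks of all sizes is $\Theta(\log\frac1\epsilon)$, by Remark 2.

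\subsection{Arbitrary Interference Models}
Now let the feasible activation sets be any fixed family of matchings that is closed under taking subsets, and define $\Lambda$ and frames with this family. Exchanging single chains may then be infeasible, and a polynomial dependence on $N$ becomes necessary.

\begin{theorem}\label{thm:interf}
In every such model, each $\epsilon$-feasible vector is achieved by a periodic policy with $q_M=O(\sqrt N\log(N/\epsilon))$ and average delays at most $N_cq_M/r_c$. Conversely, for $N\ge6$ and $\epsilon\le N^{-2}$, there is such a model and an $\epsilon$-feasible vector for which every achieving policy needs $q_M\ge\sqrt{N/24}$.
\end{theorem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\section{Conclusions and Future Work}
In the model of \cite[Theorem 1]{XE}, near-optimal throughput requires far less buffering and delay than $O(N/\epsilon)$ per node. The optimal tradeoff is logarithmic on bipartite networks, in the range given in Remark 4.

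We have not determined the optimal tradeoff on non-bipartite node-exclusive networks. In that same range, it lies between $\log\frac1\epsilon$ and $\epsilon^{-1/2}\log^{3/2}\frac1\epsilon$. Our bipartite bounds also do not match when $\epsilon$ is smaller than every inverse power of $N$. Fading channels and random arrivals, which \cite{XE} treats as extensions, are not covered here.

\appendices
\section{Proof of Theorem 2}
We build a network in which an efficient schedule defines a sequence of points in $[0,1)$, and in which the relay backlogs bound the discrepancy of that sequence. We begin with the averaged form of Schmidt's theorem \cite{Schmidt,TW} and include its proof.

\begin{lemma}\label{lem:schmidt}
For $y_1,\dots,y_{3^\nu}\in[0,1)$, let
\[
F(\alpha,t)=\#\{s\le t:y_s<\alpha\}-t\alpha.
\]
Let $R(\alpha)$ be the maximum minus the minimum of $F(\alpha,t)$ over $t=0,\dots,3^\nu$. Then $\int_0^1R(\alpha)\,d\alpha\ge\nu/32$.
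\end{lemma}
\begin{IEEEproof}
Write $R_I(\alpha)$ for the same range taken over $t\in I$. Let $I=\{a,\dots,a+3L\}$, $I'=\{a,\dots,a+L\}$ and $I''=\{a+2L,\dots,a+3L\}$. Put
\[
G(\alpha)=\max_{t\in I'}F(\alpha,t)-\max_{t\in I''}F(\alpha,t).
\]
Then $R_I\ge\frac12(R_{I'}+R_{I''})+\frac12|G|$.

Replacing $F(\alpha,t)$ by $F(\alpha,t)-F(\alpha,a)$ does not change $G$. The points $y_{a+1},\dots,y_{a+3L}$ cut $[0,1]$ into at most $4L$ intervals. Inside each, the new function is linear in $\alpha$ with slope $-(t-a)$. This slope is at least $-L$ for $t\in I'$ and at most $-2L$ for $t\in I''$, so $G$ increases with slope at least $L$. An interval of length $\beta$ thus contributes at least $L\beta^2/4$ to $\int|G|$. By Cauchy--Schwarz, $\int_0^1|G|\ge1/16$. Each tripling of the length therefore adds at least $1/32$, and the claim follows by induction.
\end{IEEEproof}

Let $m=2^k$ be the largest power of two with $24km^2\le M$. Then $k=\Theta(\log M)$. Each flow below has its own links and a \emph{nominal rate} $\bar r_c$.

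\emph{Pacers.} For a dyadic rational $p\in[0,1)$ and a sign $\sigma$, we define the pacer $P^\sigma(p)$ attached to a node $z$ recursively.
\begin{itemize}
\item If $p=0$, the pacer is empty.
\item If $0<p\le\frac12$, add a relay $v$, a leaf $s$, and a flow of nominal rate $p$. Its route is $z\to v\to s$ if $\sigma=+$, and $s\to v\to z$ if $\sigma=-$. Then attach $P^{-\sigma}(1-2p)$ to $v$.
\item If $p>\frac12$, attach both $P^\sigma(\frac12)$ and $P^\sigma(p-\frac12)$ to $z$.
\end{itemize}
The second case halves the denominator. So if $p$ is a multiple of $1/m$, the pacer has at most $2k$ flows. It places nominal load $p$ on $z$ and load $1$ on each of its relays.

The pacers $P^+(p)$ and $P^-(p)$ are copies of the same tree with all links reversed. We call corresponding new nodes \emph{twins}. Of two twin leaves, one is a source and the other is a destination.

\emph{The network.} Take a hub $o$ and nodes $w_0,\dots,w_{m-1}$ and $u_1,\dots,u_{m-1}$. For $0\le i<m$, add a one-hop flow $o\to w_i$ of nominal rate $1/m$. For $1\le i<m$, do the following.
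\begin{itemize}
\item Add a one-hop flow $w_{i-1}\to u_i$ of nominal rate $1-i/m$.
\item Attach $P^+(i/m)$ to $u_i$ and $P^-(i/m)$ to $w_i$. Their new nodes form \emph{gadget $i$}.
\item For each pair of twin leaves whose flows have nominal rate $p$, add a one-hop flow of nominal rate $1-p$ from the source leaf to the destination leaf.
\end{itemize}
There is an even number $N_0\le10km$ of nodes, and there are at most $12km$ links. We add isolated nodes to reach $N$ and ignore them below.

Put $o$ and all $u_i$ on one side and all $w_i$ on the other, and extend this coloring along the pacers. Twins land on opposite sides, so the network is bipartite. Every node has nominal load exactly $1$. For $w_i$, this is the identity $\frac1m+\frac im+(1-\frac{i+1}m)=1$. By the Birkhoff--von Neumann theorem, $(\bar r_c)\in\Lambda$. Set $r_c=\bar r_c-\epsilon$. Since $\bar r_c\ge1/m\ge3\epsilon$, this vector is positive and $\epsilon$-feasible.

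Routes are unique. Without the links between twins, the underlying graph is a tree. A link between twins lies on no longer directed walk, because its tail has no incoming link and its head has no outgoing link. The tree path between twins is not directed, because it passes through $o$, which has no incoming link.

\emph{Perfect windows.} Fix a policy achieving $(r_c)$. Call a slot \emph{perfect} if every node sends or receives a packet along that packet's route. A perfect slot has $N_0/2$ such transmissions, and any other slot has at most $N_0/2-1$. If flow $c$ has $H_c$ hops, the policy needs such transmissions at a long-run rate of at least
\[
\sum_cH_cr_c=\frac{N_0}2-\epsilon|\mathcal L|.
\]
So the expected long-run fraction of imperfect slots is at most $12km\epsilon$.

Let $3^\nu$ be the largest power of three not exceeding $m$, and cut time into windows of $3^\nu$ slots. Since $12km^2\epsilon\le\frac12$, the expected long-run fraction of windows that contain only perfect slots is at least $\frac12$. Consider such a window, and number its slots from $1$.

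\emph{Pacer backlogs.} Let $Y(t)$ count the transmissions between a pacer $P^\sigma(p)$ and its attachment node in slots $1,\dots,t$. We claim that
\begin{equation}\label{eq:pacer}
Y(t)-pt=\sigma\,\big(W(t)-W(0)\big),
\end{equation}
where $W$ is a fixed nonnegative combination of the pacer's relay backlogs, with total weight at most $2$.

We follow the recursion, taking $W=0$ when $p=0$. Suppose that $0<p\le\frac12$. Let $Q$ be the backlog of the new flow at $v$. Let $Y'$ count transmissions between $v$ and $s$, and let $Y''$ and $W''$ belong to the pacer attached to $v$. Then
\begin{align*}
Y(t)+Y'(t)+Y''(t)&=t,\\
Y(t)-Y'(t)&=\sigma\big(Q(t)-Q(0)\big),\\
Y''(t)-(1-2p)t&=-\sigma\big(W''(t)-W''(0)\big).
\end{align*}
These give (\ref{eq:pacer}) with $W=(Q+W'')/2$. Its weight is at most $\frac32$, and equals $\frac12$ when $p=\frac12$. For $p>\frac12$, add the identities of the two parts, which gives weight at most $2$.

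\emph{The point sequence.} In a perfect slot, the active links form a perfect matching. Gadget $i$ has equally many nodes on the two sides. Its only outside neighbors are $u_i$ and $w_i$, which lie on opposite sides. Hence either both are matched into the gadget or neither is. Let $g_i\in\{0,1\}$ indicate the first case, and put $g_0=0$.

Suppose that the hub is matched to $w_j$. Node $w_{i-1}$ is matched exactly once, so
\[
g_{i-1}+\mathbf 1\{j=i-1\}+(1-g_i)=1.
\]
It follows that $g_i=\mathbf 1\{j<i\}$. Let $y_s=j/m$ for the index $j$ used in slot $s$, and define $F$ and $R$ as in Lemma~\ref{lem:schmidt}. Applying (\ref{eq:pacer}) to the two pacers of gadget $i$ gives
\[
F(i/m,t)=W_i^+(t)-W_i^+(0)=W_i^-(0)-W_i^-(t).
\]
So $W_i^++W_i^-$ is constant in the window. Both terms are nonnegative, so this constant is at least $\max_tW_i^+(t)\ge R(i/m)$.

For $\frac{i-1}m<\alpha\le\frac im$, the difference $F(\alpha,t)-F(i/m,t)$ equals $t(i/m-\alpha)$, which lies in $[0,1]$. Hence $R(\alpha)\le R(i/m)+1$. Also $R(1)=0$. By Lemma~\ref{lem:schmidt}, throughout the window,
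\begin{equation}\label{eq:sum}
\frac1m\sum_{i=1}^{m-1}\big(W_i^+(t)+W_i^-(t)\big)\ge\frac\nu{32}-1.
\end{equation}

\emph{Backlog and delay.} The left side of (\ref{eq:sum}) is a fixed nonnegative combination of relay backlogs with total weight at most $4$. The inequality holds for an expected long-run fraction of at least half of the slots. So some relay queue $(v,c)$ has upper time-average expected backlog at least $\frac18(\frac\nu{32}-1)$. Since $\nu=\Theta(\log M)$, this is at least $c_0\log M$ for suitable $c_0$ and $C_0$.

At most two other flows use $v$, and their nominal rates sum to $1-2\bar r_c$. Each delivered packet of flow $c$ occupies $v$ for two slots. Therefore
\[
\limsup_{t\to\infty}\frac{\mathbb E\{S_c(t)\}}t\le\bar r_c+\epsilon\le2r_c,
\]
and the delay bound follows.\hfill\IEEEQED

\section{Proof of Theorem 3}
\emph{Upper bound.} Realize $\bar r_c=r_c+\epsilon$ with at most $N^2$ paths per flow, by flow decomposition. By Carath\'eodory's theorem, the link loads are a convex combination $\sum_i\theta_iA_i$ of at most $N^2$ activation sets. Let $T$ be the least power of two with $T\ge2N^2/\epsilon$, and put $T_1=T-N^2$.

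Take $\lfloor T_1f_p\rfloor$ copies of each path $p$, and give $A_i$ exactly $\lceil T_1\theta_i\rceil$ slots. This uses at most $T$ slots and offers each link at least as often as it is needed. We obtain a frame of length $T$ with
\[
k_c\ge T_1\bar r_c-N^2\ge T\bar r_c-2N^2\ge Tr_c.
\]
Run the halving rounds, but exchange only the entire contents of paired slots. The vector $\partial$ of one slot has norm at most $\sqrt N$. By Lemma~\ref{lem:komlos}, the exchanges can be chosen so that Lemma~\ref{lem:half} applies with $h=36\sqrt N$. Proposition~\ref{prop} then gives the claim.

\emph{Lower bound.} We use the standard Hadamard example from discrepancy theory. Let $m$ be the largest power of two with $3m\le N$. Let $H$ be an $m\times m$ Hadamard matrix whose row $0$ is all ones. Take flows $1,\dots,m-1$ on node-disjoint two-hop paths. Activation set $A_j$ contains the first link of flow $i$ if $H_{ij}=1$, and its second link otherwise. The feasible sets are the subsets of the $A_j$. Mixing the $A_j$ uniformly gives every link rate $\frac12$, so the rates $r_i=\frac12-\epsilon$ are $\epsilon$-feasible.

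Under a policy achieving them, the expected long-run fraction of slots with fewer than $m-1$ packet transmissions is at most $2\epsilon m$. Since $\epsilon m^2<1$, with positive probability there are $m/2$ consecutive slots that each have $m-1$ transmissions. Suppose that these slots use $A_j$ exactly $z_j$ times. The relay backlog of flow $i$ changes by $(Hz)_i$, and
\[
\sum_{i=1}^{m-1}(Hz)_i^2=m\|z\|_2^2-\frac{m^2}4\ge\frac{m^2}4,
\]
because $\|z\|_2^2\ge\sum_jz_j=m/2$. Some backlog therefore changes by at least $\sqrt m/2\ge\sqrt{N/24}$.\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{TE} L. Tassiulas and A. Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Autom. Control}, vol. 37, 1992.
\bibitem{XE} D. Xue and E. Ekici, ``Delay-guaranteed cross-layer scheduling in multi-hop wireless networks,'' arXiv:1009.4954, 2010.
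\bibitem{GLS} P. Giaccone, E. Leonardi, and D. Shah, ``Throughput region of finite-buffered networks,'' \emph{IEEE Trans. Parallel Distrib. Syst.}, vol. 18, 2007.
\bibitem{LMS} L. B. Le, E. Modiano, and N. B. Shroff, ``Optimal control of wireless networks with finite buffers,'' \emph{IEEE/ACM Trans. Netw.}, vol. 20, 2012.
\bibitem{Neely} M. J. Neely, ``Super-fast delay tradeoffs for utility optimal fair scheduling in wireless networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 24, 2006.
\bibitem{LIFO} L. Huang, S. Moeller, M. J. Neely, and B. Krishnamachari, ``LIFO-backpressure achieves near optimal utility-delay tradeoff,'' arXiv:1008.4895, 2010.
\bibitem{SN} S. Supittayapornpong and M. J. Neely, ``Achieving utility-delay-reliability tradeoff in stochastic network optimization with finite buffers,'' arXiv:1501.03457, 2015.
\bibitem{YN} H. Yu and M. J. Neely, ``A new backpressure algorithm for joint rate control and routing with vanishing utility optimality gaps and finite queue lengths,'' arXiv:1701.04519, 2017.
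\bibitem{JS} S. Jagabathula and D. Shah, ``Optimal delay scheduling in networks with arbitrary constraints,'' in \emph{Proc. ACM SIGMETRICS}, 2008.
\bibitem{HLW} P.-K. Huang, X. Lin, and C.-C. Wang, ``A low-complexity congestion control and scheduling algorithm for multihop wireless networks with order-optimal per-flow delay,'' \emph{IEEE/ACM Trans. Netw.}, vol. 21, 2013.
\bibitem{JM} N. Jones and E. Modiano, ``Scheduling in multi-hop wireless networks with deadlines,'' arXiv:2604.17493, 2026.
\bibitem{KKLS} I. Keslassy, M. Kodialam, T. V. Lakshman, and D. Stiliadis, ``On guaranteed smooth scheduling for input-queued switches,'' \emph{IEEE/ACM Trans. Netw.}, vol. 13, 2005.
\bibitem{Szy} T. H. Szymanski, ``A low-jitter guaranteed-rate scheduling algorithm for packet-switched IP routers,'' \emph{IEEE Trans. Commun.}, vol. 57, 2009.
\bibitem{Gabow} H. N. Gabow, ``Using Euler partitions to edge color bipartite multigraphs,'' \emph{Int. J. Comput. Inf. Sci.}, vol. 5, 1976.
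\bibitem{RT} P. Raghavan and C. D. Thompson, ``Randomized rounding: A technique for provably good algorithms and algorithmic proofs,'' \emph{Combinatorica}, vol. 7, 1987.
\bibitem{AFK} S. Arora, A. Frieze, and H. Kaplan, ``A new rounding procedure for the assignment problem with applications to dense graph arrangement problems,'' \emph{Math. Program.}, vol. 92, 2002.
\bibitem{CVZ} C. Chekuri, J. Vondr\'ak, and R. Zenklusen, ``Multi-budgeted matchings and matroid intersection via dependent rounding,'' in \emph{Proc. ACM-SIAM SODA}, 2011.
\bibitem{CJZ} G. Chen, G. Jing, and W. Zang, ``Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs,'' \emph{J. Comb. Optim.}, 2025; arXiv:1901.10316.
\bibitem{KL} S. R. Karingula and S. Lovett, ``An elementary proof of the Koml\'os conjecture,'' arXiv:2609.20979, 2026.
\bibitem{Schmidt} W. M. Schmidt, ``Irregularities of distribution, VII,'' \emph{Acta Arith.}, vol. 21, 1972.
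\bibitem{TW} R. Tijdeman and G. Wagner, ``A sequence has almost nowhere small discrepancy,'' \emph{Monatsh. Math.}, vol. 90, 1980.
\end{thebibliography}

\end{document}
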